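\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\com}{\Delta_{\mathrm{com}}}
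\newcommand{\off}{\mathbf 1_{\cO^c}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Equilibria selected by the Nash system]{The equilibria selected by finite-dimensional approximations of the master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $N$-player Nash system, which is the finite-dimensional approximation of the master equation of mean field games, without assuming monotonicity or uniqueness. A cost that depends only on the empirical measure and is paid by all players leaves the mean field game unchanged. We prove that such a cost nevertheless controls the limit of the Nash system. For smooth periodic data and a Hamiltonian which is convex and Lipschitz in the momentum, \emph{every} stable equilibrium is the limit of the exact Markov Nash equilibria once a suitable cost of this kind, independent of $N$, is added. Conversely, an equilibrium which attracts the Nash equilibria, with Lipschitz dependence on the initial condition, must be stable. More generally, with or without common noise, the Nash system converges at the rate $1/N$ to any local classical solution of the master equation which is sufficiently payoff dominant. The proof compares each player with an infinitesimal test player, and then applies a barrier argument in a layer where all players are pivotal.
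\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cP$ be the space of probability measures on the flat torus $\T^d$. We consider the master equation of mean field game theory,
\begin{equation}\label{me}\tag{ME}
\begin{cases}
\displaystyle -\partial_tU-\Delta_xU-\int_{\T^d}\dv_yD_mU(t,x,m,y)\,m(dy)-\kappa\com U+H(x,D_xU,m)\\[2mm]
\displaystyle\qquad+\int_{\T^d}D_pH\big(y,D_xU(t,y,m),m\big)\cdot D_mU(t,x,m,y)\,m(dy)=0,\\[2mm]
U(T,x,m)=G(x,m),
\end{cases}
\end{equation}
for $U:[0,T]\times\T^d\times\cP\to\R$. Here $D_m$ is the Wasserstein derivative, $\kappa\ge0$ measures the common noise, and
\[
\com U(t,x,m)=\Delta_z\big[U\big(t,x+z,(\mathrm{Id}+z)_\#m\big)\big]\big|_{z=0}.
\]
Writing $m^N_{\bx}=\frac1N\sum_i\delta_{x^i}$ and $D_j=D_{x^j}$, its finite-dimensional counterpart is the Nash system
\begin{equation}\label{nash}\tag{$\text{Nash}_N$}
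\begin{cases}
\displaystyle-\partial_tv^{N,i}-\sum_j\Delta_{x^j}v^{N,i}-\kappa\sum_{j,l}\tr\big(D_{x^jx^l}v^{N,i}\big)+H(x^i,D_iv^{N,i},m^N_{\bx})\\[1mm]
\displaystyle\qquad+\sum_{j\ne i}D_pH(x^j,D_jv^{N,j},m^N_{\bx})\cdot D_jv^{N,i}=f(t,m^N_{\bx}),\\[1mm]
v^{N,i}(T,\bx)=G(x^i,m^N_{\bx})+h(m^N_{\bx}),\qquad i=1,\dots,N.
\end{cases}
\end{equation}
Its unique solution gives a Markov Nash equilibrium of an $N$-player game, whose state follows
\begin{equation}\label{dyn}
dX^i_s=\alpha^i(s,\bX_s)\,ds+\sqrt2\,dB^i_s+\sqrt{2\kappa}\,dB^0_s,\qquad \alpha^i=-D_pH(x^i,D_iv^{N,i},m^N_{\bx}).
\end{equation}

The functions $f$ and $h$ in \eqref{nash} depend on the population but not on a player's own position. We call $(f,h)$ a \emph{common cost}. It is left out of \eqref{me} because a representative player cannot influence it. It shifts her value by a quantity independent of $x$, and changes neither the equilibria of the mean field game nor their feedback controls. When $\kappa=0$, for instance, the equilibria are the solutions of
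\begin{equation}\label{mfg}\tag{MFG}
\begin{cases}
-\partial_t\ov u-\Delta\ov u+H(x,D\ov u,\ov m_t)=0,\qquad \ov u(T)=G(\cdot,\ov m_T),\\
\partial_t\ov m-\Delta\ov m-\dv\big(\ov m\,D_pH(x,D\ov u,\ov m_t)\big)=0.
\end{cases}
\end{equation}

When the players cooperate, \eqref{me} is replaced by a scalar Hamilton--Jacobi--Bellman (HJB) equation on the Wasserstein space. That equation has a comparison principle, and its finite-dimensional approximations converge to its viscosity solution even after singularities form \cite{GMS,DJS}. When the players compete, there is no comparison principle, and \eqref{mfg} usually has several solutions with the same initial measure. Since \eqref{nash} has only one solution, it is natural to ask which of them it selects. For potential games, it has been conjectured that the HJB equation decides, in the sense that only minimizers of the associated control problem survive; see \cite{CD,CDi}.

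We show that \emph{the common cost decides, and that it can make the Nash system select any stable equilibrium of any game} in the class described below. Stability is also necessary for a robust selection. Hence, apart from stability, no criterion formulated in terms of the equilibria and their feedback controls can predict the limit of \eqref{nash}.

As an illustration, take $d=1$, $H=\sqrt{1+p^2}-1$, $\psi(x)=\cos2\pi x$ and
\begin{equation}\label{example}
G(x,m)=-\chi\Big(\int\psi\,dm\Big)\psi(x),
\end{equation}
where $\chi$ is smooth, takes values in $[0,1]$, vanishes on $(-\infty,\eta]$ and equals $1$ on $[2\eta,\infty)$. This game has the potential $\mathcal G(m)=-\int_0^{\int\psi\,dm}\chi(z)\,dz$. Since $G=0$ near the Lebesgue measure, staying idle is an equilibrium from that measure, and its cost in the control problem is $0$. Let $\hat u$ solve $-\partial_t\hat u-(1+\kappa)\partial_{xx}\hat u+H(\partial_x\hat u)=0$ with $\hat u(T)=-\psi$. As $\mathcal G\le2\eta-\int\psi\,dm$, the value of the control problem is at most
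\[
2\eta+\int\hat u(0,x)\,dx=2\eta-\int_0^T\!\!\int H(\partial_x\hat u)\,dx\,dt,
\]
which is negative for small $\eta$. So cooperating players do not stay idle. Yet Theorem \ref{thm.local} below, with $U=0$, gives a common cost for which competing players stay idle in the limit.

\subsection{Related literature}\leavevmode

\smallskip\noindent\textit{The cooperative problem.} For possibly non-convex Hamiltonians and a purely common noise, Gangbo, Mayorga and \'Swi\c{e}ch \cite{GMS} proved that the finite-dimensional HJB equations converge. Daudin, Jackson and Seeger \cite{DJS} obtained an algebraic rate in that setting. For convex Hamiltonians and idiosyncratic noise, rates were obtained in \cite{CDJS,DDJ}, and Munoz \cite{Munoz} recently found the optimal one for Wasserstein-Lipschitz costs. None of these results needs uniqueness of optimizers. Our starting point is the question of what remains of them for games.

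\smallskip\noindent\textit{Convergence of the Nash system.} Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} proved convergence at the rate $1/N$ when \eqref{me} has a \emph{global} classical solution, as it does under monotonicity. Without uniqueness, Lacker \cite{Lacker} showed that limit points of closed-loop equilibria are weak mean field equilibria; see \cite{LLF,Djete} for common noise. The converse results in these papers produce only \emph{approximate} Nash equilibria. For exact equilibria, Nutz, San Martin and Tan \cite{NST} showed in an optimal stopping model that some mean field equilibria are limits and others are not.

\smallskip\noindent\textit{Selection.} The limit of exact equilibria has been identified in two-state models \cite{CDFP,BZ} and in a linear-quadratic model \cite{DF}. In these examples it is given by an entropy solution. Cecchin and Delarue \cite{CD} selected the minimizers of finite-state potential games through a vanishing common noise. Recent work on selection by $N$-player potential games includes \cite{CDi} for linear-quadratic games and \cite{Sub} for open-loop equilibria of submodular games. We know of no earlier selection theorem for \eqref{nash} with general data.

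\smallskip\noindent\textit{Stability and pivotal players.} Stable solutions of \eqref{mfg} were introduced by Briani and Cardaliaguet \cite{BC}. Their link with local smoothness is exploited, for minimizers of mean field control problems, in \cite{CS,CJMS}. The principle that few players can be influential at once appears in \cite{FLP,AS} and is the key idea of \cite{Lacker}. Proposition \ref{prop.test} below is a quantitative version of it. That backward induction can favor a payoff dominant outcome is known for repeated coordination games \cite{LM}.

\subsection{Our methods}
Suppose that $U$ solves \eqref{me} only in a tube around one equilibrium. Take a common cost which vanishes near the equilibrium and exceeds $K$ outside the tube, and let $w(t,\bx)$ be its expected future value along \eqref{dyn}. The chance of spending time outside the tube is of order $w/K$, so one expects
\begin{equation}\label{heur}
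v^{N,j}\approx U+w+O(w/K),\qquad D_jv^{N,j}\approx D_xU+D_jw+O(w/K).
\end{equation}
The term $D_jw$ would normally be discarded as $O(1/N)$. However, at the edge of the region where $w$ is small, $w$ can change by order one when the measure moves by $1/N$. In that layer every player is pivotal, and $D_jw$ has order one.

Because $H$ is convex, this term pushes the population toward lower values of $w$. Let $\cL_0$ be the generator of the particle system driven by the feedback $-D_pH(x,D_xU,m)$. When $D_pH$ is bounded, one finds formally
\[
-\cL_0w\le f+\frac CK\,w\sum_j\min(1,|D_jw|)\le f+\frac{CN}K\,w .
\]
The resulting growth factor $e^{CNT/K}$ competes with the probability $e^{-cN}$ that this particle system leaves the tube. For a large $K$, independent of $N$, the second factor wins and $w$ is small.

The difficulty lies in the second half of \eqref{heur}. Outside the tube we know nothing about \eqref{nash}, and no pointwise gradient bound uniform in $N$ is available. We therefore introduce a \emph{test player}, who faces the $N$-player equilibrium but does not affect it. Her value is smooth in her own position, uniformly in $N$, and its difference from $v^{N,i}$ obeys an exact identity. We then add to $w$ two convex functions of the errors, in the spirit of the Lyapunov functions used for parabolic systems in \cite{BF}. Their dissipation absorbs the uncontrolled gradients at a point of contact with an exponential barrier.

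\subsection{Assumptions and main results}
Fix an integer $\ell>d/2+3$. We view $\cP$ as a compact convex subset of $H^{-\ell}=H^{-\ell}(\T^d)$, whose norm $\|\cdot\|_{-\ell}$ metrizes weak convergence on $\cP$.

\begin{assumption}\label{ass}
The functions $H:\T^d\times\R^d\times H^{-\ell}\to\R$ and $G:\T^d\times H^{-\ell}\to\R$ are $C^\infty$. On $\T^d\times\R^d\times\cP$, the function $H$ is convex in $p$, and $D_pH$ and $D^2_{pp}H$ are bounded.
\end{assumption}

The bounds on $H$ are those of \cite{CDLL}. We assume no monotonicity, potential structure or smallness. Common costs are understood to be $C^\infty$ on $[0,T]\times H^{-\ell}$ and $H^{-\ell}$. We write $\E_{t,\bx}$ for the expectation when \eqref{dyn} starts from $\bx$ at time $t$, and $\partial_m$ for the Fr\'echet derivative in $H^{-\ell}$.

\begin{defn}
Let $(\ov u,\ov m)$ solve \eqref{mfg} on $[0,T]$, with $\ov m\in C([0,T];\cP)$. A time $t\in[0,T]$ is \emph{conjugate} if the linearized system
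\begin{equation}\label{lin}
\begin{cases}
-\partial_sz-\Delta z+D_pH\cdot Dz+\partial_mH[\mu]=0,\qquad z(T)=\partial_mG[\mu_T],\\
\partial_s\mu-\Delta\mu-\dv(\mu D_pH)-\dv\big(\ov m\,(D^2_{pp}H\,Dz+\partial_mD_pH[\mu])\big)=0,
\end{cases}
\end{equation}
with coefficients evaluated along $(\ov u,\ov m)$, has a nonzero solution with $\mu\in C([t,T];H^{-\ell})$ and $\mu_t=0$. The equilibrium is \emph{stable} if it has no conjugate time.
\end{defn}

This is the condition of \cite{BC}, imposed on every interval $[t,T]$. Our main result characterizes the equilibria which can be selected.

\begin{thm}\label{thm.main}
Let Assumption \ref{ass} hold, let $\kappa=0$, and let $(\ov u,\ov m)$ solve \eqref{mfg}. The following are equivalent.
\begin{enumerate}[(i)]
\item The equilibrium $(\ov u,\ov m)$ is stable.
\item There are a constant $C$ and a nonnegative common cost $(f,h)$, vanishing near $\{(t,\ov m_t):0\le t\le T\}$, such that for all $N$, all $0\le t\le s\le T$ and all $\bx$,
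\begin{align}
\E_{t,\bx}\|m^N_{\bX_s}-\ov m_s\|_{-\ell}^2&\le C\|m^N_{\bx}-\ov m_t\|_{-\ell}^2+\frac CN,\label{traj}\\
\frac1N\sum_i|v^{N,i}(t,\bx)-\ov u(t,x^i)|&\le C\|m^N_{\bx}-\ov m_t\|_{-\ell}+\frac CN.\label{val}
\end{align}
\item There is a uniformly bounded sequence of common costs $(f^N,h^N)$ for which \eqref{traj} holds with its last term replaced by a sequence $\eps_N\to0$.
\end{enumerate}
\end{thm}

In particular, under (ii), i.i.d.\ initial positions with law $\ov m_0$ give $\E\|m^N_{\bX_s}-\ov m_s\|^2_{-\ell}\le C/N$. This is the same order as for independent particles.

The implication (i)$\Rightarrow$(ii) comes from a more general result, which allows common noise. We call $U$ \emph{regular} if, for each $n$, the map $U:[0,T]\times H^{-\ell}\to C^n(\T^d)$ has the following properties:
\begin{itemize}
\item it is twice differentiable in $m$, and $U$, $\partial_mU[\xi]$ and $\partial^2_mU[\xi,\xi']$ are jointly continuous in $(t,m,\xi,\xi')$;
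\item $\partial_tU$ exists and is continuous on $[0,T]\times\cP$.
\end{itemize}
Then $D_mU(t,x,m,y)=D_y\big(\partial_mU(t,x,m)[\delta_y]\big)$. We set
\begin{equation}\label{flow}
b(t,x,m)=-D_pH\big(x,D_xU(t,x,m),m\big).
\end{equation}
A compact set $\cK\subset[0,T]\times\cP$ is \emph{invariant} if it is forward invariant under the flow of
\[
\partial_s\ov m=\Delta\ov m-\dv\big(\ov m\,b(s,\cdot,\ov m_s)\big)
\]
and, in the case $\kappa>0$, also under translations of the measure.

\begin{thm}\label{thm.local}
Let Assumption \ref{ass} hold and let $\kappa\ge0$. Suppose that $U$ is regular and satisfies \eqref{me} for $(t,m)$ in a relatively open set $\cO\subset[0,T]\times\cP$. Let $\cK$ be invariant, and let $\cO_0$ be a neighborhood of $\cK$ whose closure lies in $\cO$. There are $K,\delta_0>0$ with the following property. If a common cost satisfies
\begin{equation}\label{dominant}
f,h\ge0,\qquad f=h=0\ \text{ in }\cO_0,\qquad f,h\ge K\ \text{ outside }\cO,
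\end{equation}
where the conditions on $h$ refer to $t=T$, then there is a constant $C$ such that
\begin{gather}
\frac1N\sum_i\big|v^{N,i}(t,\bx)-U(t,x^i,m^N_{\bx})\big|\le\frac CN,\label{loc1}\\
\frac1N\sum_i\E_{t,\bx}\int_t^T\big|\alpha^i(s,\bX_s)-b(s,X^i_s,m^N_{\bX_s})\big|^2ds\le\frac CN\label{loc2}
\end{gather}
for all $N$, all $(t,\ov m)\in\cK$ and all $\bx$ with $\|m^N_{\bx}-\ov m\|_{-\ell}\le\delta_0$.
\end{thm}

\begin{rmk}\label{rmk.exist}
Common costs satisfying \eqref{dominant} always exist. Take a continuous function equal to $0$ on $\cO_0$ and to $1$ outside $\cO$. By the Stone--Weierstrass theorem, it is within $1/4$ of a polynomial in $t$ and finitely many Fourier coefficients of $m$. Compose this polynomial with a cutoff and multiply by $K$. In the example \eqref{example}, one takes $\cK=[0,T]\times\{\mathrm{Leb}\}$.
\end{rmk}

\begin{rmk}
Condition \eqref{dominant} is a form of payoff dominance, and Theorem \ref{thm.local} says that under this condition the convergence theorem of \cite{CDLL} is local. Together with Proposition \ref{prop.ift}, it also shows that a single common cost can select any finite family of stable equilibria whose flows do not meet.
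\end{rmk}

\begin{rmk}
We do not identify the limit of \eqref{nash} for an arbitrary common cost. The bound on $D_pH$ is used in an essential way, so quadratic Hamiltonians are not covered. The implication (iii)$\Rightarrow$(i) does not exclude convergence to an unstable equilibrium from specially chosen initial configurations.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec.prelim} introduces the test player. Theorem \ref{thm.local} is proved in Section \ref{sec.local} and Theorem \ref{thm.main} in Section \ref{sec.stable}. The Appendix proves the derivative bounds for the test player.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}
The nonlinearity in \eqref{nash} is locally Lipschitz and grows linearly in the gradient, so the system has a unique classical solution; see \cite{CDLL}. We abbreviate $v^i=v^{N,i}$ and $m^N=m^N_{\bx}$. Constants $C$ are independent of $N$ and of the common cost. Constants $C_*$ may also depend on $\sup|f|$ and $\sup|h|$.

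We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H^{2\ell}(\T^d)$, taken in a variable called $y$. Note that $H^{2\ell-1}\subset C^{\ell+2}$. For a function $F(t,y,\bx)$ and a family $r=(r^i(t,\bx))_{i\le N}$, we put
\[
\|DF\|^2=\sum_j\|D_jF\|^2,\qquad |r|^2=\sum_i|r^i|^2,\qquad |Dr|^2=\sum_{i,j}|D_jr^i|^2 .
\]
The derivative $D_jF$ is always taken with $y$ fixed.

The space-time generator of \eqref{dyn} is
\[
\cL=\partial_t+\sum_j\Delta_{x^j}+\kappa\com+\sum_j\alpha^j\cdot D_j,
\]
where $\com F=\Delta_z[F(t,y+z,x^1+z,\dots,x^N+z)]_{z=0}$. Thus the common noise also translates $y$ when that variable is present. Since $\|\cdot\|$ is translation invariant,
\begin{equation}\label{energy}
\cL\|F\|^2\ge2\|DF\|^2+2\langle F,\cL F\rangle .
\end{equation}
If $\mathfrak b(y)$ is a vector field with a given bound in $C^{2\ell}$, then
\begin{equation}\label{coercive}
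\langle F,-\Delta_yF+\mathfrak b\cdot D_yF\rangle\ge\|D_yF\|^2-C\|F\|\|D_yF\|\ge-C\|F\|^2 .
\end{equation}
We abbreviate $\E_{t,\bx}\int_t^Tg(s,\bX_s)\,ds$ to $\E\int g$. It\^o's formula shows that, for nonnegative $\varphi,g_1,g_2$,
\begin{equation}\label{ito}
\cL\varphi\ge g_1-g_2-C\varphi\quad\Longrightarrow\quad\varphi(t,\bx)+\E\int g_1\le e^{CT}\,\E\Big[\varphi(T,\bX_T)+\int g_2\Big].
\end{equation}

\subsection{The test player}
Let $w(t,\bx)$ and $Z(t,y,\bx)$ be the classical solutions of
\begin{align}
\cL w&=-f(t,m^N),& w(T)&=h(m^N),\label{w}\\
\cL Z+\Delta_yZ-H(y,D_yZ,m^N)&=-f(t,m^N),& Z(T)&=G(y,m^N)+h(m^N).\label{Z}
\end{align}
The function $Z$ is the value of a player at $y$ who observes $\bX$ but has no effect on it. The coefficients of $\cL$ do not depend on $y$, which leads to the following estimate. It is proved in the Appendix.

\begin{lem}\label{lem.smooth}
For each $n$ there is a constant $C_n$, independent of $N$ and of the common cost, such that $\|Z(t,\cdot,\bx)-w(t,\bx)\|_{C^n}\le C_n$ for all $(t,\bx)$.
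\end{lem}

To compare the true players with the test player, define
\begin{equation}\label{rdef}
r^i=v^i-Z|_{y=x^i},\qquad p^i=D_yZ|_{y=x^i},\qquad \gamma^i=2\dv_yD_iZ|_{y=x^i},
\end{equation}
and
\begin{equation}\label{beta}
\beta^i=D_iv^i-p^i=D_iZ|_{y=x^i}+D_ir^i .
\end{equation}
The vector $\beta^i$ is the part of the incentive of player $i$ which comes from her influence on the others.

\begin{prop}\label{prop.test}
We have $r^i(T)=0$ and
\begin{equation}\label{req}
\cL r^i=-\Lambda^i-\gamma^i,\qquad\text{where}\quad0\le\Lambda^i\le C\min(|\beta^i|,|\beta^i|^2).
\end{equation}
Moreover, for all $(t,\bx)$,
\begin{equation}\label{influence}
|r(t,\bx)|^2+\E\int|\beta|^2\le C\,\E\int\|DZ\|^2\le C_* .
\end{equation}
\end{prop}

\begin{proof}
We omit the arguments $x^i$ and $m^N$ of $H$. The system \eqref{nash} reads
\[
\cL v^i=H(D_iv^i)-D_pH(D_iv^i)\cdot D_iv^i-f .
\]
By the chain rule and \eqref{Z},
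\[
\cL\big(Z|_{y=x^i}\big)=(\cL Z+\Delta_yZ)|_{y=x^i}+\gamma^i+\alpha^i\cdot p^i=H(p^i)-f+\gamma^i-D_pH(D_iv^i)\cdot p^i .
\]
Subtracting gives \eqref{req} with
\[
\Lambda^i=H(p^i)-H(p^i+\beta^i)+D_pH(p^i+\beta^i)\cdot\beta^i,
\]
and the bounds on $\Lambda^i$ follow from Assumption \ref{ass}.

By Lemma \ref{lem.smooth} and \eqref{Z}, we have $\|Z\|+\|\cL Z\|\le C_*$. Then \eqref{energy} and \eqref{ito} give $\E\int\|DZ\|^2\le C_*$. Next, Sobolev embedding yields $|\gamma|\le C\|DZ\|$ and $|\beta|\le C\|DZ\|+|Dr|$. Therefore
\[
\cL|r|^2\ge2|Dr|^2-C|r|(|\beta|+|\gamma|)\ge|Dr|^2-C|r|^2-\|DZ\|^2,
\]
and \eqref{ito} completes the proof.
\end{proof}

The last preliminary expresses that a pivotal incentive $\sigma$ can push the wrong way only through an error $z$, and that this effect saturates.

\begin{lem}\label{lem.mono}
For $(x,m)\in\T^d\times\cP$ and $p,\sigma,z\in\R^d$,
\[
-\big(D_pH(x,p+\sigma+z,m)-D_pH(x,p,m)\big)\cdot\sigma\le C|z|\min(1,|\sigma|).
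\]
\end{lem}

\begin{proof}
Let $J$ be the difference in parentheses. Monotonicity of $D_pH$ gives $J\cdot(\sigma+z)\ge0$, so $-J\cdot\sigma\le|J||z|\le C|z|$. It also gives $J\cdot\sigma\ge\big(D_pH(p+z)-D_pH(p)\big)\cdot\sigma\ge-C|z||\sigma|$.
\end{proof}

\section{Convergence to local solutions}\label{sec.local}

In this section we prove Theorem \ref{thm.local}. Constants may now depend on $U$, $\cK$, $\cO$ and $\cO_0$. The common cost satisfies \eqref{dominant} with some $K\ge1$, to be chosen later. We write $b^j=b(t,x^j,m^N)$, and $\off$ for the indicator of $\{(t,m^N)\notin\cO\}$. By \eqref{w} and \eqref{dominant},
\begin{equation}\label{exit}
0\le w\le C_*,\qquad \E\Big[\off(T,\bX_T)+\int\off\Big]\le\frac wK .
\end{equation}

\subsection{Two Lyapunov functions}
Let $U^N(t,y,\bx)=U(t,y,m^N_{\bx})$ and
\[
\cE=Z-U^N-w .
\]
We split $r^i=q^i+a^i-N^{-2}$, where
\[
\cL q^i=-\gamma^i,\quad q^i(T)=0,\qquad\qquad \cL a^i=-\Lambda^i,\quad a^i(T)=N^{-2}.
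\]
By Proposition \ref{prop.test},
\begin{equation}\label{asum}
a^i\ge N^{-2},\qquad \sum_ia^i\le C_* .
\end{equation}
The two parts of $r$ play different roles. The part $q$ does not feel the common cost directly. The part $a$ does, but it is summable in $i$, so most of its entries are small. We introduce the dissipations
\[
\cD=\|D\cE\|^2+|Dq|^2,\qquad \cD'=\sum_i(a^i)^{-1/2}|Da^i|^2 .
\]

\begin{lem}\label{lem.Q}
We have
\begin{equation}\label{Eineq}
\langle\cE,\cL\cE\rangle\ge-C\|\cE\|\big(\|\cE\|+\off+N^{-1}+N^{-1/2}|\beta|\big),\qquad\|\cE(T)\|\le C\off .
\end{equation}
For a suitable $C_1$, the function $Q=e^{C_1t}(\|\cE\|^2+|q|^2)$ satisfies
\begin{gather}
\cL Q\ge\cD-C\off-\frac CN(1+|\beta|^2),\qquad|DQ|\le C\sqrt{Q\cD},\label{LQ}\\
Q+\E\int\cD\le\frac CK\,w+\frac{C_*}N .\label{Qsmall}
\end{gather}
\end{lem}

\begin{proof}
Let $R$ be the left side of \eqref{me} evaluated on $U$. It is bounded in $H^{2\ell}$ and vanishes in $\cO$, so $\|R\|\le C\off$. The same holds for $U(T)-G$. We have
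\[
D_jU^N=\frac1ND_mU(t,y,m^N,x^j),\qquad \Delta_{x^j}U^N=\frac1N(\dv D_mU)(t,y,m^N,x^j)+O(N^{-2}),
\]
where the divergence acts on the last variable and the error is measured in $H^{2\ell}$. The operator $\com$ commutes with the substitution $m=m^N_{\bx}$. Hence
\[
\cL U^N=-\Delta_yU^N+H(y,D_yU^N,m^N)-R+\frac1N\sum_j(\alpha^j-b^j)\cdot D_mU(t,y,m^N,x^j)+O(N^{-1}).
\]
Subtract this and \eqref{w} from \eqref{Z} to get
\[
\cL\cE=-\Delta_y\cE+\mathfrak b\cdot D_y\cE+R-\frac1N\sum_j(\alpha^j-b^j)\cdot D_mU(t,y,m^N,x^j)+O(N^{-1}).
\]
Here $\mathfrak b=\int_0^1D_pH(y,D_yU^N+\tau D_y\cE,m^N)\,d\tau$ is bounded in $C^{2\ell}$ by Lemma \ref{lem.smooth}. Moreover,
\begin{equation}\label{drift}
D_jv^j=D_xU(t,x^j,m^N)+D_y\cE|_{y=x^j}+\beta^j,\qquad\text{so}\quad|\alpha^j-b^j|\le C\big(\|\cE\|+|\beta^j|\big).
\end{equation}
Now \eqref{Eineq} follows from \eqref{coercive}.

Since $w$ does not depend on $y$, we have $|\gamma|^2\le C(\|D\cE\|^2+N^{-1})$. Thus
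\[
\cL|q|^2\ge2|Dq|^2-2|q||\gamma|\ge2|Dq|^2-C|q|^2-\|D\cE\|^2-N^{-1}.
\]
Combining this with \eqref{energy} and \eqref{Eineq} gives the first inequality in \eqref{LQ} for large $C_1$. The second is the Cauchy--Schwarz inequality. Finally, \eqref{Qsmall} follows from \eqref{ito}, \eqref{exit} and \eqref{influence}.
\end{proof}

\begin{lem}\label{lem.P}
For a suitable $C_2$, the function $P=e^{C_2t}\sum_i(a^i)^{3/2}$ satisfies $P\le C_*$, $P(T)\le CN^{-2}$ and
\begin{equation}\label{LP}
\cL P\ge\frac12\cD'-C\sum_i\sqrt{a^i}\,|\beta^i-D_ia^i|^2,\qquad|DP|\le C\sqrt{P\cD'} .
\end{equation}
In addition,
\begin{equation}\label{diag}
\sum_j|D_ja^j|\le C_*N^{1/4}\sqrt{\cD'},\qquad\sum_j|D_ja^j|^2\le C_*\cD'.
\end{equation}
\end{lem}

\begin{proof}
We have $\cL\sum_i(a^i)^{3/2}\ge\frac34\cD'-\frac32\sum_i\sqrt{a^i}\,\Lambda^i$. Distinguishing whether $|D_ia^i|$ or $|\beta^i-D_ia^i|$ is larger, we see from \eqref{req} that
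\[
\Lambda^i\le C|D_ia^i|+C|\beta^i-D_ia^i|^2 .
\]
Also,
\[
\sum_i\sqrt{a^i}\,|Da^i|\le\Big(\sum_i(a^i)^{3/2}\Big)^{1/2}\sqrt{\cD'} .
\]
With Young's inequality, these bounds give \eqref{LP}. The other claims follow from \eqref{asum}, which implies $\sum_j\sqrt{a^j}\le C_*\sqrt N$, and from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The barrier}
Set $\rho(\bx,\ov m)=\|m^N_{\bx}-\ov m\|_{-\ell}^2$. Let $\frac d{dt}$ denote the time derivative when $\bx$ is fixed and $\ov m$ moves along the flow of $b$. This flow is $C^1$ in $H^{-\ell}$. We write
\[
\cL_0=\frac d{dt}+\sum_j\Delta_{x^j}+\sum_jb^j\cdot D_j .
\]

\begin{lem}\label{lem.rho}
There is a constant $L\geq 0$ such that $\cL_0\rho\le L\rho+C/N$ and $|D_j\rho|\le C\sqrt\rho/N$.
\end{lem}

\begin{proof}
Let $\mu=m^N-\ov m$ and $\psi=(1-\Delta)^{-\ell}\mu$, so that $\|\psi\|_{H^\ell}^2=\rho$. Then $D_j\rho=\frac2ND\psi(x^j)$, which gives the second bound, and $\Delta_{x^j}\rho=\frac2N\Delta\psi(x^j)+O(N^{-2})$. It follows that
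\[
\cL_0\rho=2\int\big(\Delta\psi+b(t,\cdot,m^N)\cdot D\psi\big)\,d\mu+2\int\big(b(t,\cdot,m^N)-b(t,\cdot,\ov m)\big)\cdot D\psi\,d\ov m+O(N^{-1}).
\]
The first integral equals $\langle\psi,\Delta\psi+b\cdot D\psi\rangle_{H^\ell}$, which is at most $C\rho$ as in \eqref{coercive}. The second is at most $C\rho$ because $b$ is Lipschitz in $m$ for $\|\cdot\|_{-\ell}$.
\end{proof}

Choose $\delta>0$ so small that $(t,m)\in\cO_0$ whenever $(t,\ov m)\in\cK$ and $\|m-\ov m\|^2_{-\ell}\le3e^{LT}\delta^2$. Define
\[
\phi=e^{-Lt}\rho-\delta^2(1+t/T),\qquad\Theta=e^{\lambda N\phi}.
\]
By Lemma \ref{lem.rho}, $\cL_0\Theta\le\lambda N\Theta\,(-\delta^2/T+C\lambda+C/N)$. We fix $\lambda>0$ small. There is then $c>0$, independent of the common cost, such that for large $N$
\begin{equation}\label{barrier}
\cL_0\Theta\le-2cN\Theta,\qquad|D_j\Theta|\le C\Theta .
\end{equation}

\subsection{The expected common cost is small}
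The following proposition is the core of the proof. For parameters $A,M\ge1$ and $\eps\in(0,1]$, put
\[
\Xi=w+AQ+\eps P,\qquad\Psi=\Theta+\frac MN(1+T-t).
\]

\begin{prop}\label{prop.contact}
There are $A$ and $K$ such that, for every common cost satisfying \eqref{dominant}, one can choose $\eps$, $M$ and $N_0$ for which
\[
\Xi(t,\bx)<\Psi(t,\bx,\ov m)\qquad\text{for all }N\ge N_0,\ \bx\in(\T^d)^N\text{ and }(t,\ov m)\in\cK .
\]
\end{prop}

\begin{proof}
In this proof $C_*$ may also depend on $A$, but $C$ may not. Neither depends on $\eps$ or $M$. The parameters will be fixed in the order $A,K,\eps,M,N_0$. Note that $0\le\Xi\le C_*$.

\smallskip\noindent\textit{Step 1: a contact point.} Suppose the claim fails. By compactness, among the points where $\Xi\ge\Psi$ there is one, $(t,\bx,\ov m)$, with maximal $t$.

If $(t,m^N)\notin\cO_0$, then $\phi\ge\delta^2$, so $\Psi\ge e^{\lambda N\delta^2}>C_*$ for large $N$. Hence $(t,m^N)\in\cO_0$, and there $f=0$ and $\off=0$. If $t=T$, then $w=Q=0$ and $\Xi\le CN^{-2}<\Psi$. Hence $t<T$.

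Every point of $\cK$ at time $t$ is a limit of later points of $\cK$. So $\Xi\le\Psi$ at time $t$, with equality at $(\bx,\ov m)$. At this point we therefore have
\[
\sigma^j:=D_j\Xi=D_j\Theta,\qquad\sum_j\Delta_{x^j}\Xi\le\sum_j\Delta_{x^j}\Theta,\qquad\partial_t\Xi\le\frac d{dt}\Psi,\qquad\Theta\le C_* .
\]
If $\kappa>0$, we may translate $\bx$ and $\ov m$ together. This preserves $\cK$ and leaves $\Psi$ unchanged, so $\com\Xi\le0$. Using \eqref{barrier}, we obtain
\begin{equation}\label{upper}
\cL\Xi\le-2cN\Theta-\frac MN+\sum_j(\alpha^j-b^j)\cdot\sigma^j .
\end{equation}
Everything below is evaluated at the contact point.

\smallskip\noindent\textit{Step 2: the pivotal incentives.} We have $D_jw=\sigma^j-AD_jQ-\eps D_jP$. So \eqref{beta} becomes
\[
\beta^j=\sigma^j+e^j+D_ja^j,\qquad e^j=-AD_jQ-\eps D_jP+D_j(\cE+U^N)|_{y=x^j}+D_jq^j .
\]
By \eqref{LQ} and \eqref{LP},
\begin{equation}\label{ebound}
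|e|^2\le C(1+A^2Q)\cD+C\eps^2P\cD'+\frac CN\le C_*\big(\cD+\eps^2\cD'+N^{-1}\big).
\end{equation}

\smallskip\noindent\textit{Step 3: a lower bound for $\cL\Xi$.} Since $\cL w=0$, Lemmas \ref{lem.Q} and \ref{lem.P} give
\[
\cL\Xi\ge A\cD+\frac\eps2\cD'-\frac{CA}N(1+|\beta|^2)-C\eps\sum_i\sqrt{a^i}\,\big(|\sigma^i|^2+|e^i|^2\big).
\]
We have $|\sigma^i|^2\le C\Theta^2\le C_*\Theta$. By \eqref{asum}, \eqref{diag} and \eqref{ebound},
\begin{gather*}
|\beta|^2\le C_*(N\Theta+\cD+\cD'+1),\qquad\sum_i\sqrt{a^i}\,|\sigma^i|^2\le C_*\sqrt N\,\Theta,\\
\sum_i\sqrt{a^i}\,|e^i|^2\le C_*\big(\cD+\eps^2\cD'+N^{-1}\big).
\end{gather*}
Thus, if $\eps$ is small in terms of $C_*$ and $N$ is large in terms of $\eps$,
\begin{equation}\label{lower}
\cL\Xi\ge\frac A2\cD+\frac\eps4\cD'-C_*\sqrt N\,\Theta-\frac{C_*}N .
\end{equation}

\smallskip\noindent\textit{Step 4: the drift term.} Let $\theta=\min(1,\Theta)$. In view of \eqref{drift}, we can apply Lemma \ref{lem.mono} with
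\[
p=D_xU(t,x^j,m^N),\qquad\sigma=\sigma^j,\qquad z=D_y\cE|_{y=x^j}+e^j+D_ja^j .
\]
Summing in $j$, and using \eqref{diag} and the first bound in \eqref{ebound}, we find
\begin{align*}
\sum_j(\alpha^j-b^j)\cdot\sigma^j&\le C\theta\Big(N\sqrt Q+\sqrt N(1+A\sqrt Q)\sqrt\cD+\eps\sqrt{NP\cD'}+1+C_*N^{1/4}\sqrt{\cD'}\Big)\\
&\le\frac A2\cD+\frac\eps4\cD'+CN\theta\Big(\frac1A+AQ+\eps P+\frac{C_*}{\eps\sqrt N}\Big).
\end{align*}
The second line uses Young's inequality, $\theta^2\le\theta$ and $\sqrt Q\le A^{-1}+AQ$.

At the contact point $w\le\Xi=\Psi$. Since $\theta\le1$ and $\theta\le\Theta$, the estimate \eqref{Qsmall} gives
\[
\theta AQ\le\frac{CA}K\,\Theta+\frac{C_*M}N\,\Theta .
\]
We conclude that
\begin{equation}\label{driftbound}
\sum_j(\alpha^j-b^j)\cdot\sigma^j\le\frac A2\cD+\frac\eps4\cD'+N\Theta\Big(C_3\Big(\frac1A+\frac AK\Big)+C_*\eps+\frac{C_*M}{\eps\sqrt N}\Big),
\end{equation}
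where $C_3$ is independent of $A$ and of the common cost.

\smallskip\noindent\textit{Step 5: the choice of parameters.} Fix $A$ and then $K$ so that $C_3(1/A+A/K)\le c/2$. Given a common cost satisfying \eqref{dominant}, the constants $C_*$ are now determined. Choose $\eps$ as in Step 3 and with $C_*\eps\le c/4$, and choose $M$ larger than the constant $C_*$ in \eqref{lower}. For large $N$, the inequalities \eqref{upper}, \eqref{lower} and \eqref{driftbound} give
\[
-C_*\sqrt N\,\Theta-\frac{C_*}N\le-cN\Theta-\frac MN,
\]
which is impossible.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem \ref{thm.local}]
Take $K$ from Proposition \ref{prop.contact} and $\delta_0=\delta/2$. From now on $C$ may depend on the common cost. The left sides of \eqref{loc1} and \eqref{loc2} are bounded, so we may assume $N\ge N_0$.

Let $(t,\ov m)\in\cK$ and $\|m^N_{\bx}-\ov m\|_{-\ell}\le\delta_0$. Then $\phi\le-\delta^2/2$, and Proposition \ref{prop.contact} gives
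\[
w(t,\bx)\le C/N .
\]
Since $\cL w^2\ge2|Dw|^2-Cf$ and $h^2\le Ch$, we have $\E\int|Dw|^2\le Cw\le C/N$. By \eqref{Qsmall}, also $\E\int\|D\cE\|^2\le C/N$. As $Z=U^N+w+\cE$, it follows from \eqref{influence} that
\begin{equation}\label{betasmall}
|r(t,\bx)|^2+\E\int|\beta|^2\le C/N .
\end{equation}

Next, let $\varphi=(\|\cE\|^2+N^{-2})^{1/2}$. This is a convex, translation invariant function of $\cE$, so $\cL\varphi\ge\langle\cE,\cL\cE\rangle/\varphi$. By \eqref{Eineq}, \eqref{ito}, \eqref{exit} and \eqref{betasmall},
\[
\|\cE(t,\cdot,\bx)\|\le C\Big(w+N^{-1}+N^{-1/2}\,\E\int|\beta|\Big)\le C/N .
\]
Since $v^i-U(t,x^i,m^N)=w+\cE|_{y=x^i}+r^i$ and $\frac1N\sum_i|r^i|\le N^{-1/2}|r|$, this proves \eqref{loc1}.

Finally, $w(s,\bX_s)$ is a supermartingale, so \eqref{Qsmall} gives $\E_{t,\bx}Q(s,\bX_s)\le C/N$ for all $s\ge t$. Together with \eqref{drift} and \eqref{betasmall}, this proves \eqref{loc2}.
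\end{proof}

\section{Selection and stability}\label{sec.stable}

Throughout this section $\kappa=0$, and $(\ov u,\ov m)$ solves \eqref{mfg}.

\subsection{The local solution near a stable equilibrium}
Let $\X=C([0,T];H^{-\ell})$, and let $\ov m^t\in\X$ be the path $s\mapsto\ov m_{s\vee t}$. For $\nu\in\X$ near the compact set $\{\ov m^t:t\in[0,T]\}$, let $u[\nu]$ solve
\[
-\partial_su-\Delta u+H(x,Du,\nu_s)=0,\qquad u(T)=G(\cdot,\nu_T).
\]
By the implicit function theorem for the mild form of this equation, $\nu\mapsto u[\nu]$ is smooth with values in $C^1([0,T];C^n)$ for each $n$. Put $b[\nu]=-D_pH(\cdot,Du[\nu],\nu)$.

For $\xi\in H^{-\ell}$, define $\Gamma(t,\xi,\nu)\in\X$ to equal $\xi$ on $[0,t]$ and to solve $\partial_s\Gamma=\Delta\Gamma-\dv(\Gamma\,b[\nu])$ on $[t,T]$. Let $S(s,\tau)$ be the propagator of this linear equation. It is bounded and strongly continuous on each $H^{-n}$, and the norm of $S(s,\tau)\dv$ on $H^{-\ell}$ is at most $C(s-\tau)^{-1/2}$. Hence $\Gamma$ is smooth in $(\xi,\nu)$, and $\Gamma$ and its derivatives are strongly continuous in $(t,\xi,\nu)$. The formula
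\[
\partial_\nu\Gamma[\mu]_s=-\int_t^{s\vee t}S(s,\tau)\dv\big(\Gamma_\tau\,(\partial_\nu b[\mu])_\tau\big)\,d\tau
\]
shows that $\partial_\nu\Gamma$ is even continuous in operator norm.

We have $\Gamma(t,\ov m_t,\ov m^t)=\ov m^t$. Let $\cS_t$ and $\cC_t$ be the derivatives of $\Gamma$ in $\xi$ and in $\nu$ at this point. Extend the solutions of \eqref{lin} on $[t,T]$ as constants on $[0,t]$. Those with $\mu_t=\xi$ are then exactly the solutions of
\begin{equation}\label{fred}
\mu=\cS_t\xi+\cC_t\mu .
\end{equation}

The operator $\cC_t$ is compact. Indeed, $\cP$ is bounded in $H^{-\ell+2}$, so $\cC_t$ maps the unit ball of $\X$ to paths which are bounded in $H^{-\ell+1}$ and uniformly Lipschitz in $H^{-\ell-1}$. Therefore $I-\cC_t$ is invertible if and only if $t$ is not conjugate. In particular, the conjugate times form a closed set, which does not contain $T$ because $\cC_T=0$.

\begin{prop}\label{prop.ift}
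If $(\ov u,\ov m)$ is stable, there is a regular $U$ which solves \eqref{me} in a neighborhood of $\{(t,\ov m_t):0\le t\le T\}$ and satisfies $U(t,\cdot,\ov m_t)=\ov u(t,\cdot)$.
\end{prop}

\begin{proof}
We apply the implicit function theorem with $t$ as a parameter in the compact set $[0,T]$. It gives $\delta_1,\delta_2>0$ such that, if $\|\xi-\ov m_t\|_{-\ell}<\delta_1$, the map $\Gamma(t,\xi,\cdot)$ has a unique fixed point $\nu(t,\xi)$ in the open ball of radius $\delta_2$ around $\ov m^t$. This fixed point is continuous in $(t,\xi)$ and smooth in $\xi$. Differentiating the fixed point equation shows that its derivatives are strongly continuous in $(t,\xi)$. Define
\[
U(t,\cdot,\xi)=u[\nu(t,\xi)](t,\cdot).
\]
Then $U(t,\cdot,\ov m_t)=\ov u(t,\cdot)$ and $U(T,\cdot,\xi)=G(\cdot,\xi)$.

Let $\xi\in\cP$ and $\nu=\nu(t,\xi)$. Then $\nu$ takes values in $\cP$ and is $C^1$ on $[t,T]$ in $H^{-\ell}$. For $s>t$ close to $t$, uniqueness gives $\nu(s,\nu_s)=\nu_{\cdot\vee s}$, so $U(s,\cdot,\nu_s)=u[\nu](s,\cdot)$. Hence
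\[
U(s,\cdot,\xi)-U(t,\cdot,\xi)=\big(U(s,\cdot,\xi)-U(s,\cdot,\nu_s)\big)+\big(u[\nu](s,\cdot)-u[\nu](t,\cdot)\big).
\]
Dividing by $s-t$, we find that $U$ has the right time derivative
\[
-\partial_mU\big[\Delta\xi-\dv(\xi\,b(t,\cdot,\xi))\big]-\Delta_xU+H(x,D_xU,\xi),
\]
with $b$ as in \eqref{flow}. This expression is continuous in $(t,\xi)$ for $\xi\in\cP$, so it equals $\partial_tU$, and the resulting identity is \eqref{me}. Multiplying $U$ by a cutoff function of $\|\xi-\ov m_t\|^2_{-\ell}$ completes the proof.
\end{proof}

\subsection{Stable equilibria can be selected}

\begin{proof}[Proof of Theorem \ref{thm.main}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
Let $U$ be given by Proposition \ref{prop.ift}. The set $\cK=\{(t,\ov m_t):0\le t\le T\}$ is invariant, so Theorem \ref{thm.local} and Remark \ref{rmk.exist} provide a common cost.

If $\|m^N_{\bx}-\ov m_t\|_{-\ell}>\delta_0$, then \eqref{traj} and \eqref{val} hold because their left sides are bounded. Otherwise, \eqref{val} follows from \eqref{loc1} and the Lipschitz continuity of $U$ in $m$. For $\rho_s=\rho(\bX_s,\ov m_s)$, It\^o's formula and Lemma \ref{lem.rho} give
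\[
\frac d{ds}\E\rho_s\le C\,\E\rho_s+\frac CN+\frac CN\sum_j\E|\alpha^j-b^j|^2 .
\]
Now \eqref{traj} follows from \eqref{loc2} and Gronwall's lemma. This proves (ii), and (ii) clearly implies (iii).
\end{proof}

\subsection{Selected equilibria are stable}

\begin{proof}[Proof of Theorem \ref{thm.main}, (iii)$\Rightarrow$(i)]
Let $C_0$ be the constant in front of the first term on the right of \eqref{traj}. The common costs are uniformly bounded, so Proposition \ref{prop.test} holds uniformly in $N$. Below, $o(1)$ refers to $N\to\infty$.

\smallskip\noindent\textit{Step 1: the test player stays close to $\ov u$.} Let $F=Z-\ov u-w$ and $\rho=\|m^N-\ov m_t\|^2_{-\ell}$. Then
\begin{equation}\label{Feq}
\cL F=-\Delta_yF+H(y,D\ov u+D_yF,m^N)-H(y,D\ov u,\ov m_t),\qquad F(T)=G(\cdot,m^N)-G(\cdot,\ov m_T).
\end{equation}
By Lemma \ref{lem.smooth}, \eqref{energy} and \eqref{coercive}, we have $\cL\|F\|^2\ge-C\|F\|^2-C\rho$. So \eqref{ito} and (iii) give
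\begin{equation}\label{Fbound}
\|F\|^2\le C\rho+o(1),\qquad\text{uniformly in }(t,\bx).
\end{equation}

\smallskip\noindent\textit{Step 2: a uniform bound for the linearized system.} Fix a non-conjugate time $t>0$ and a smooth function $\xi$ with mean zero. Since $\ov m_t$ has a positive continuous density, $\ov m_t+\eps\xi\in\cP$ for small $\eps>0$. Start \eqref{dyn} at time $t$ from configurations whose empirical measures converge to $\ov m_t+\eps\xi$. For $s\ge t$, put
\[
\mu_s=\E\,m^N_{\bX_s}-\ov m_s,\qquad z(s,\cdot)=\E\,F(s,\cdot,\bX_s).
\]
By (iii) and \eqref{Fbound}, $\E\rho+\E\|F\|^2\le C\eps^2+o(1)$ along the process, uniformly in $s$. In this step $C$ may depend on $t$ and $\xi$.

Take expectations in \eqref{Feq} and expand $H$ and $G$ to first order. This shows that $(z,\mu)$ satisfies the first line of \eqref{lin}, with errors $O(\eps^2)+o(1)$ in $H^{2\ell-1}$.

For the second line, It\^o's formula gives
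\[
\partial_s\E\,m^N=\Delta\E\,m^N-\dv\E\Big[\frac1N\sum_j\alpha^j\delta_{X^j}\Big].
\]
Let $\mathfrak a=-D_pH(\cdot,D_yZ,m^N)$ and $\ov{\mathfrak a}=-D_pH(\cdot,D\ov u,\ov m_s)$. By \eqref{beta}, the measure in brackets differs from $\mathfrak a\,m^N$ by at most $CN^{-1/2}|\beta|$ in total variation. By \eqref{influence}, the resulting error in the equation is $o(1)$ in $L^1(t,T;H^{-\ell})$. Next,
\[
\mathfrak a\,m^N-\ov{\mathfrak a}\,\ov m=\ov{\mathfrak a}\,(m^N-\ov m)+(\mathfrak a-\ov{\mathfrak a})\,\ov m+(\mathfrak a-\ov{\mathfrak a})(m^N-\ov m).
\]
The last term is $O(\rho+\|F\|^2)$ in $H^{-\ell}$, and so is the error made by linearizing the middle term. So the second line of \eqref{lin} also holds, up to the error above and the divergence of a term which is $O(\eps^2)+o(1)$ in $L^\infty(t,T;H^{-\ell})$.

Extend $\mu$ as a constant on $[0,t]$. By the bounds on $S(s,\tau)$, we have shown that
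\[
\mu=\eps\,\cS_t\xi+\cC_t\mu+O(\eps^2)+o(1)\qquad\text{in }\X .
\]
Let $\mu^\xi=(I-\cC_t)^{-1}\cS_t\xi$ be the solution of \eqref{fred}. Then $\mu=\eps\mu^\xi+O(\eps^2)+o(1)$. On the other hand, (iii) and Jensen's inequality give $\|\mu_s\|_{-\ell}^2\le C_0\eps^2\|\xi\|^2_{-\ell}+o(1)$. Letting $N\to\infty$ and then $\eps\to0$, we obtain
\begin{equation}\label{linbound}
\sup_{s\in[t,T]}\|\mu^\xi_s\|^2_{-\ell}\le C_0\|\xi\|^2_{-\ell}.
\end{equation}
By density, this holds for all $\xi\in H^{-\ell}$ with mean zero. The constant $C_0$ does not depend on $t$.

\smallskip\noindent\textit{Step 3: there is no conjugate time.} Otherwise there is a largest one, $t_c<T$, and a nonzero solution $(z,\mu)$ of \eqref{lin} with $\mu_{t_c}=0$. Each $\mu_t$ has mean zero. For $t>t_c$, equation \eqref{fred} has a unique solution, so \eqref{linbound} gives
\[
\sup_{s\ge t}\|\mu_s\|^2_{-\ell}\le C_0\|\mu_t\|^2_{-\ell}.
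\]
Letting $t\downarrow t_c$ yields $\mu=0$, and hence $z=0$. This is a contradiction.
\end{proof}

\appendix
\section{Proof of the derivative bounds}

\begin{proof}[Proof of Lemma \ref{lem.smooth}]
For fixed $N$, parabolic regularity shows that $Z$ and all its derivatives in $y$ are of class $C^{1,2}$. Start \eqref{dyn} from $(t,\bx)$, and put $Y_s=y+\sqrt{2\kappa}\,(B^0_s-B^0_t)$. Add to $Y$ an independent Brownian motion with generator $\Delta$, apply It\^o's formula to \eqref{Z}, and integrate out this extra noise. The result is
\begin{align*}
Z(t,y,\bx)-w(t,\bx)=\E\Big[&\big(e^{(T-t)\Delta}G(\cdot,m^N_{\bX_T})\big)(Y_T)\\
&-\int_t^T\Big(e^{(s-t)\Delta}H\big(\cdot,D_yZ(s,\cdot,\bX_s),m^N_{\bX_s}\big)\Big)(Y_s)\,ds\Big].
\end{align*}
The process $\bX$ does not depend on $y$, and $Y_s$ is a translate of $y$. So $\omega_n(t)=\sup_{\bx}\|Z(t,\cdot,\bx)-w(t,\bx)\|_{C^{n+1}}$ satisfies
\[
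\omega_n(t)\le C+C\int_t^T(s-t)^{-1/2}\sup_{\bx}\big\|H\big(\cdot,D_yZ(s,\cdot,\bx),m^N_{\bx}\big)\big\|_{C^n}\,ds .
\]
For $n=0$, the last norm is at most $C(1+\omega_0(s))$, because $D_pH$ is bounded. For $n\ge1$, suppose that $\omega_{n-1}$ has been bounded. In the chain rule the derivatives of $Z$ of order $n+1$ enter linearly, so the last norm is at most $C(1+\omega_n(s))$. The singular Gronwall inequality then bounds each $\omega_n$ in turn. None of these constants involves $N$, $f$ or $h$.
\end{proof}

\end{document}
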